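# A short proof that two flies can hide in a closed waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider time harmonic waves in a waveguide containing small sound soft obstacles, called flies. Chesnel and Nazarov proved that two flies can be placed so that the reflection coefficient is exactly zero. We give a short proof of their theorem which needs no asymptotic expansion of the field. An exact formula shows that the reflection coefficient, divided by the size of the flies, is smooth up to size zero, so that the implicit function theorem applies in the plane. The same formula covers flies of adjustable size and the multimodal regime. We also shorten the proof of their obstruction to perfect transmission and improve its constant.

## 1. Introduction

In a waveguide with bounded cross-section, only finitely many modes propagate at a given frequency. An observer who records the echo far from a defect therefore collects finitely many numbers, and one may try to design defects for which they all vanish. Bonnet-Ben Dhia and Nazarov [1] achieved this with gentle deformations of the wall, by combining asymptotic analysis with a fixed point argument.

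Chesnel and Nazarov [6] carried this programme over to Dirichlet obstacles of small size $\varepsilon$. Their main theorem [6, Prop. 5.1] states that two such flies produce no reflection if they are suitably placed and one of them is then shifted by $O(\varepsilon)$. The proof builds a three-term expansion of the field with boundary layers, first for fixed flies and again for the shifted one. It then bounds the Lipschitz constant of the remainder. This uses weighted spaces with detached asymptotics, a change of variables, and a uniform bound for the inverse operator in the perforated guide which is drawn from other works. A similar scheme is used for thin chimneys in [2], and the recent lecture notes [5, §II.6] also start from the asymptotic expansion.

Here we take as unknown the source carried by the flies. After rescaling, it solves a linear equation in a fixed space. This equation depends smoothly on $\varepsilon$ and on the positions, and it is coercive at $\varepsilon=0$. Well-posedness and all the remainder estimates then follow from the smoothness of operator inversion. Only the leading term of the reflection coefficient has to be computed. Besides basic facts on Sobolev spaces, the tools are the Lax–Milgram lemma, interior elliptic regularity and the implicit function theorem.

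Rescaling an integral equation so that it continues through $\varepsilon=0$ is the idea behind the functional analytic approach of Lanza de Cristoforis [7]. It is applied to quasi-periodic Helmholtz problems in [3], where the Green function is also split into a free part and a regular part. Rescaled layer potentials on small sound soft bodies are used by Challa and Sini [4]. Our contribution is an elementary version of this idea for waveguides, and the observation that it replaces the asymptotic analysis of [6]. The configurations of flies are those of [6].

Section 2 fixes the notation. Section 3 contains three lemmas, from which we derive the exact formula in Section 4. The main theorem is Proposition 5.1, and Proposition 5.2 recovers the precise form in which [6] describes the shift. Sections 6 and 7 are not needed for it. They treat the other results of [6], namely the obstruction to perfect transmission and the flies of adjustable size.

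## 2. Setting

Let $\omega\subset\mathbb R^2$ be a smooth bounded domain and let $\Omega^0=\omega\times\mathbb R$, with points $x=(y,z)$. Denote by $\lambda_1<\lambda_2\le\dots$ the Dirichlet eigenvalues of $\omega$ and by $\varphi_j$ real orthonormal eigenfunctions, with $\varphi_1>0$. Except in Section 7, we assume $\lambda_1<k^2<\lambda_2$. The propagating modes are
$$
w^\pm(x)=(2\beta)^{-1/2}e^{\pm i\beta z}\varphi_1(y),\qquad \beta=\sqrt{k^2-\lambda_1}.
$$
We write $\mathrm H^1_{\rm loc}$ for the functions which are $\mathrm H^1$ on bounded sets. Such a function $v$ is *outgoing*, with amplitudes $s^\pm\in\mathbb C$, if $v-s^\pm w^\pm$ is $\mathrm H^1$ in $\{\pm z>\ell\}$ for large $\ell$.

Given a bounded open obstacle $D\subset\Omega^0$ such that $\Omega=\Omega^0\setminus\overline D$ is Lipschitz, the scattering problem reads
$$
\left|\begin{array}{l}
\text{Find } u\in \mathrm H^1_{\rm loc}(\Omega)\text{ with } u-w^+\text{ outgoing,}\\
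\Delta u+k^2u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{array}\right. \tag{1}
$$
The amplitudes of $u-w^+$ define the reflection and transmission coefficients $R=s^-$ and $T=1+s^+$.

Fix a non-empty bounded open Lipschitz set $\mathcal O\subset\mathbb R^3$. Flies of size $\varepsilon>0$ located at distinct points $M=(M_1,\dots,M_N)$ of $\Omega^0$ correspond to
$$
D=\bigcup_{n=1}^N\,(M_n+\varepsilon\mathcal O).
$$

All duality brackets are bilinear. "Smooth" means $\mathscr C^\infty$, in norm for maps with values in a Banach space. A *cut-off* is a function of $\mathscr C_0^\infty(\mathbb R^3)$ equal to one near the origin. We set $[\Delta,\zeta]v=2\nabla\zeta\cdot\nabla v+v\Delta\zeta$.

## 3. Representation of the total field

### 3.1. Sources in the empty waveguide

Set $a(v,\phi)=\int_{\Omega^0}\nabla v\cdot\nabla\phi-k^2v\phi\,dx$. Decompose functions as $v=v_\parallel(z)\varphi_1(y)+v_\perp$, where $v_\perp$ is orthogonal to $\varphi_1$ on each cross-section. For $v\in \mathrm H^1_0(\Omega^0)$ we have $\|\nabla v_\perp\|_{\mathrm L^2}^2\ge\lambda_2\|v_\perp\|_{\mathrm L^2}^2$, hence
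$$
a(v,\overline v)\ \ge\ \int_{\mathbb R}|v_\parallel'|^2-\beta^2|v_\parallel|^2\,dz+\Big(1-\frac{k^2}{\lambda_2}\Big)\|\nabla v_\perp\|^2_{\mathrm L^2}. \tag{2}
$$

**Lemma 3.1.** *Let $f\in \mathrm H^{-1}(\Omega^0)$ be supported in $\{|z|\le L\}$. There is a unique outgoing $v=:\mathcal Gf$ such that $-\Delta v-k^2v=f$ in $\Omega^0$ and $v=0$ on $\partial\Omega^0$. It satisfies*
$$
v_\parallel\varphi_1=s^\pm w^\pm\ \text{ for }\pm z\ge L,\qquad s^\pm=i\langle f,w^\mp\rangle. \tag{3}
$$
*For fixed $L$, the map $\mathcal G$ is continuous with values in $\mathrm H^1_{\rm loc}(\Omega^0)$.*

*Proof.* The problems for $v_\perp$ and $v_\parallel$ decouple. The first is posed in $\{\phi\in \mathrm H^1_0(\Omega^0):\phi_\parallel=0\}$, where $a$ is coercive by (2), so the Lax–Milgram lemma applies. The second is $-v_\parallel''-\beta^2v_\parallel=f_\parallel$, where $\langle f_\parallel,\psi\rangle=\langle f,\psi\varphi_1\rangle$. Its only outgoing solution is $v_\parallel=\frac{i}{2\beta}e^{i\beta|\cdot|}*f_\parallel$. This formula gives (3) and the continuity. ∎

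Let $u$ solve (1). Extend it by zero to $\Omega^0$ and set $f=(\Delta+k^2)u$. Then $f\in \mathrm H^{-1}(\Omega^0)$ is supported in $\overline D$, and Lemma 3.1 yields
$$
u=w^+-\mathcal Gf,\qquad R=-i\langle f,w^+\rangle,\qquad T=1-i\langle f,w^-\rangle. \tag{4}
$$
Conversely, if $D$ is a union of flies and $f\in \mathrm H^{-1}(\Omega^0)$ satisfies
$$
\operatorname{supp}f\subset\overline D,\qquad \mathcal Gf=w^+\ \text{ in }D, \tag{5}
$$
then $w^+-\mathcal Gf$ solves (1). For flies, Problems (1) and (5) are thus equivalent.

### 3.2. One fly in free space

Let $\mathrm X=\{\sigma\in \mathrm H^{-1}(\mathbb R^3):\operatorname{supp}\sigma\subset\overline{\mathcal O}\}$. Since $\mathcal O$ is Lipschitz, $\mathrm X$ and $\mathrm H^1(\mathcal O)$ are dual to each other [8, Thms. 3.29 and 3.30]. For $\mu\in\mathbb R$ and $\sigma\in\mathrm X$, set
$$
E_\mu(x)=\frac{\cos(\mu|x|)}{4\pi|x|},\qquad S_\mu\sigma=(E_\mu*\sigma)|_{\mathcal O}.
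$$
The function $E_\mu$ is a fundamental solution of $-\Delta-\mu^2$, so for any cut-off $\zeta$,
$$
(-\Delta-\mu^2)(\zeta E_\mu)=\delta_0-[\Delta,\zeta]E_\mu,\qquad [\Delta,\zeta]E_\mu\in\mathscr C_0^\infty(\mathbb R^3). \tag{6}
$$

**Lemma 3.2.** *Convolution by $\zeta E_\mu$ is bounded from $\mathrm H^{-1}(\mathbb R^3)$ to $\mathrm H^1(\mathbb R^3)$. The operator $S_\mu:\mathrm X\to \mathrm H^1(\mathcal O)$ is a smooth even function of $\mu$, and $S_0$ is a symmetric isomorphism.*

*Proof.* By (6), $(1-\Delta)(\zeta E_\mu)=\delta_0+e_\mu$, where $e_\mu=(1+\mu^2)\zeta E_\mu-[\Delta,\zeta]E_\mu$ is smooth and even in $\mu$ with values in $\mathrm L^1(\mathbb R^3)$. Thus
$$
(\zeta E_\mu)*\sigma=(1-\Delta)^{-1}(\sigma+e_\mu*\sigma).
$$
Since $\|e*\sigma\|_{\mathrm H^{-1}}\le\|e\|_{\mathrm L^1}\|\sigma\|_{\mathrm H^{-1}}$, this defines a bounded operator from $\mathrm H^{-1}$ to $\mathrm H^1$, smooth and even in $\mu$. It induces $S_\mu$ when $\zeta=1$ near $\overline{\mathcal O}-\overline{\mathcal O}$.

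The operator $S_0$ is symmetric because $E_0$ is even. By Plancherel's formula,
$$
\langle\overline\sigma,S_0\sigma\rangle=\int_{\mathbb R^3}|p|^{-2}|\hat\sigma(p)|^2\,dp\ \ge\ \|\sigma\|^2_{\mathrm H^{-1}},
$$
and the Lax–Milgram lemma shows that $S_0$ is invertible. ∎

We put
$$
\sigma_0=S_0^{-1}1,\qquad c=\langle\sigma_0,1\rangle .
$$
The distribution $\sigma_0$ is real, so $c=\langle\overline{\sigma_0},S_0\sigma_0\rangle>0$.

### 3.3. Influence of the wall

Fix distinct points $M^*=(M_1^*,\dots,M_N^*)$ of $\Omega^0$. Take $\rho>0$ such that the closed balls of radius $2\rho$ centred at these points are disjoint and lie in $\Omega^0$. Let $B$ be the union of the concentric open balls of radius $\rho$. From now on, $\zeta$ is a cut-off supported in $\{|x|<\rho\}$. Define
$$
g=[\Delta,\zeta]E_k,\qquad H(\cdot,x')=\mathcal G\big(g(\cdot-x')\big)\quad\text{for }x'\in B.
$$

**Lemma 3.3.** *The function $H$ is smooth in $B\times B$. If $f\in \mathrm H^{-1}(\mathbb R^3)$ has compact support in $B$, then*
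$$
\mathcal Gf(x)=\big((\zeta E_k)*f\big)(x)+\langle f,H(x,\cdot)\rangle\quad\text{in }B. \tag{7}
$$

*Proof.* For every integer $s\ge0$, the map $x'\mapsto g(\cdot-x')$ is smooth with values in $\mathrm H^s$, and the supports stay in a fixed compact subset of $\Omega^0$. By Lemma 3.1 and the interior elliptic estimates, $x'\mapsto H(\cdot,x')$ is smooth with values in $\mathrm H^{s+2}(B)$. Hence $H$ is smooth.

The function $(\zeta E_k)*f$ is $\mathrm H^1$ with compact support in $\Omega^0$. By (6) and uniqueness, it equals $\mathcal G(f-g*f)$. Finally, $\mathcal G(g*f)(x)=\langle f,H(x,\cdot)\rangle$. For smooth $f$ this follows by applying $\mathcal G$ to $\int f(x')\,g(\cdot-x')\,dx'$, and the general case follows by mollification. ∎

## 4. Exact formula for the reflection coefficient

**Proposition 4.1.** *There is a smooth function $F$ on a neighbourhood of $(0,M^*)$ in $\mathbb R\times\mathbb R^{3N}$ with the following property. For $(\varepsilon,M)$ in this neighbourhood with $\varepsilon>0$, Problem (1) has a unique solution, and*
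$$
R=-ic\,\varepsilon\,F(\varepsilon,M),\qquad\text{where}\quad F(0,M)=\sum_{n=1}^N w^+(M_n)^2. \tag{8}
$$

*Proof.* ⋆ *Rescaling.* Let $\varepsilon>0$ be small and $M$ close to $M^*$. The sources $f\in \mathrm H^{-1}$ supported in $\overline D$ are in bijection with the $\sigma=(\sigma_1,\dots,\sigma_N)\in \mathrm X^N$ through
$$
\langle f,\phi\rangle=\varepsilon\sum_n\langle\sigma_n,\phi(M_n+\varepsilon\,\cdot)\rangle. \tag{9}
$$
Evaluate (7) at $x=M_n+\varepsilon\xi$, with $\xi\in\mathcal O$. The factor $\zeta(x-x')$ equals one for $x'$ near the $n$-th fly and zero for $x'$ near the others. Moreover $\varepsilon E_k(\varepsilon\,\cdot)=E_{\varepsilon k}$. Hence (5) is the equation $A\sigma=b$ in $\mathrm H^1(\mathcal O)^N$, where
$$
\begin{aligned}
(A\sigma)_n(\xi)&=S_{\varepsilon k}\sigma_n(\xi)+\varepsilon\sum_{l}\big\langle\sigma_l,H(M_n+\varepsilon\xi,\,M_l+\varepsilon\,\cdot)\big\rangle,\\
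b_n(\xi)&=w^+(M_n+\varepsilon\xi).
\end{aligned} \tag{10}
$$
By (4) and (9), $R=-i\varepsilon\langle\sigma,b\rangle$, with $\langle\sigma,b\rangle=\sum_n\langle\sigma_n,b_n\rangle$.

⋆ *Continuation through $\varepsilon=0$.* Formulas (10) make sense for all small real $\varepsilon$. They define smooth functions $A$ and $b$ of $(\varepsilon,M)$, by Lemma 3.2 and because $H$ and $w^+$ are smooth. At $\varepsilon=0$ we have $A=\operatorname{diag}(S_0,\dots,S_0)$, which is invertible. So $A^{-1}$ exists and is smooth near $(0,M^*)$. This proves unique solvability, and we can take
$$
F=c^{-1}\langle A^{-1}b,b\rangle. \tag{11}
$$
At $\varepsilon=0$, $b_n$ is the constant $w^+(M_n)$. Therefore $\sigma_n=w^+(M_n)\sigma_0$, which gives the value of $F(0,M)$. ∎

## 5. Choice of the position of the first fly

Take $N=2$. As in [6], let $m\ge0$ be an integer and choose
$$
M_1=(y_1,0),\quad M_2=\Big(y_2,\frac{(2m+1)\pi}{2\beta}\Big),\quad\text{with }\ \varphi_1(y_1)=\varphi_1(y_2),\ \ \nabla\varphi_1(y_1)\ne0. \tag{12}
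$$
For instance, $y_1=y_2$ can be any non-critical point of $\varphi_1$. Let $\Pi\subset\mathbb R^3$ be the plane spanned by $(\nabla\varphi_1(y_1),0)$ and $(0,0,1)$. Apply Proposition 4.1 with $M^*=(M_1,M_2)$ and set
$$
h(\varepsilon,t)=F(\varepsilon,M_1+t,M_2),\qquad t=(t_y,t_z)\in\Pi.
$$
By (8) and (12), $h(0,0)=0$. The differential of $h(0,\cdot)$ at the origin is
$$
\Lambda t=2w^+(M_1)\,t\cdot\nabla w^+(M_1)=\beta^{-1}\varphi_1(y_1)\,t_y\cdot\nabla\varphi_1(y_1)+i\,\varphi_1(y_1)^2\,t_z ,
$$
which is a real linear bijection from $\Pi$ onto $\mathbb C$. By the implicit function theorem, the zeros of $h$ near $(0,0)$ form a smooth curve $t=t(\varepsilon)$ with $t(0)=0$. The quotient $\tau(\varepsilon)=t(\varepsilon)/\varepsilon$ is then smooth as well. We have proved the main result.

**Proposition 5.1.** *Let $M_1,M_2$ satisfy (12). There are $\varepsilon_0,\eta>0$ and a smooth map $\tau:[0,\varepsilon_0]\to\Pi$ such that, for every $\varepsilon\in(0,\varepsilon_0]$, the flies of size $\varepsilon$ located at $M_1+\varepsilon\tau(\varepsilon)$ and $M_2$ give $R=0$. Moreover, $\tau(\varepsilon)$ is the only vector of $\Pi$ of length less than $\eta/\varepsilon$ with this property.*

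In [6], the shift is described through a corrector $u_1$ and a fixed point equation. We now check that this description follows too.

The function $W=E_0*\sigma_0$ equals one in $\mathcal O$, is harmonic outside $\overline{\mathcal O}$ and satisfies
$$
W(\xi)=\frac{c}{4\pi|\xi|}+\frac{d\cdot\xi}{4\pi|\xi|^3}+O(|\xi|^{-3})\quad\text{as }|\xi|\to\infty,
$$
where $d\in\mathbb R^3$ is the first moment of $\sigma_0$. So $W$ is the capacity potential of $\mathcal O$, and $c=4\pi\operatorname{cap}(\mathcal O)$. In [6] the origin of the variable $\xi$ is chosen so that $d=0$, and the corrector is
$$
u_1=-c\sum_{n=1}^2w^+(M_n)\,\mathcal Gg_n,\qquad g_n=([\Delta,\zeta_n]+k^2\zeta_n)\,E_0(\cdot-M_n).
$$
Here $\zeta_n\in\mathscr C_0^\infty(\Omega^0)$ equals one near $M_n$ and zero near the other point.

**Proposition 5.2.** *Assume (12) and $d=0$, and set $q=\sum_{n}u_1(M_n)w^+(M_n)$. For $\tau$ in a bounded subset of $\Pi$ and $\varepsilon$ small, the flies located at $M_1+\varepsilon\tau$ and $M_2$ satisfy*
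$$
R=-ic\,\big(\varepsilon^2(\Lambda\tau+q)+\varepsilon^3\,\tilde s(\varepsilon,\tau)\big), \tag{13}
$$
*where $\tilde s$ is smooth up to $\varepsilon=0$. For any $\gamma>0$ and $\varepsilon$ small enough, the map*
$$
\kappa\mapsto-\varepsilon\,\tilde s\big(\varepsilon,\Lambda^{-1}(\kappa-q)\big)
$$
*is a contraction of $\{\kappa\in\mathbb C:|\kappa|\le\gamma\}$. Its fixed point $\kappa$ is $O(\varepsilon)$, and $\tau(\varepsilon)=\Lambda^{-1}(\kappa-q)$.*

*Proof.* ⋆ The function $\psi_n=\zeta_nE_0(\cdot-M_n)-(\zeta E_k)(\cdot-M_n)$ is Lipschitz, has compact support in $\Omega^0$ and vanishes at $M_1$ and $M_2$. By (6), $(-\Delta-k^2)\psi_n=g(\cdot-M_n)-g_n$. Hence $\mathcal Gg_n=H(\cdot,M_n)-\psi_n$, and
$$
u_1(M_n)=-c\sum_lH(M_n,M_l)\,w^+(M_l).
$$

⋆ Let primes denote derivatives in $\varepsilon$ at $\varepsilon=0$. There $A$ is symmetric and $\sigma_n=w^+(M_n)\sigma_0$, so (11) gives
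$$
cF'=2\langle\sigma,b'\rangle-\langle\sigma,A'\sigma\rangle.
$$
The first term vanishes because $b_n'(\xi)=\xi\cdot\nabla w^+(M_n)$ and $d=0$. Since $S_\mu$ is even in $\mu$, we have $(A'\sigma)_n=c\sum_lH(M_n,M_l)w^+(M_l)=-u_1(M_n)$. Thus $\partial_\varepsilon h(0,0)=q$.

⋆ Now (13) is Taylor's formula with integral remainder for $\varepsilon\mapsto h(\varepsilon,\varepsilon\tau)$. As $\tilde s$ is smooth, the map of the statement and its differential are $O(\varepsilon)$ on the disc. It is therefore a contraction of the disc, with fixed point $\kappa=O(\varepsilon)$. By (13), the bounded vector $\Lambda^{-1}(\kappa-q)$ gives $R=0$. It equals $\tau(\varepsilon)$ by the uniqueness in Proposition 5.1. ∎

**Remark 5.1.** With $\kappa=\kappa_y+i\kappa_z$, these are the parametrization of $\tau$ and the fixed point problem of [6, §5]. So Propositions 5.1 and 5.2 and Remark 5.3 of [6] are all recovered. The prefactor in (13) is printed as $+4i\pi\operatorname{cap}(\mathcal O)$ in [6]. We find the opposite sign, which does not affect the zeros of $R$.

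## 6. Obstruction to perfect transmission

The second main result of Chesnel and Nazarov [6, Prop. 6.1] concerns obstacles of any size contained in $\omega\times(-L,L)$. It excludes $T=1$ when $k^2<\min(\lambda_1+\pi^2/(2L)^2,\lambda_2)$. Formulas (4) shorten their energy argument and allow us to replace $2L$ by $L$.

**Proposition 6.1.** *Let $D\subset\omega\times(-L,L)$ be non-empty and let $u$ solve (1). If $\lambda_1<k^2<\min(\lambda_1+\pi^2/L^2,\lambda_2)$, then $T\ne1$.*

*Proof.* Suppose that $T=1$. The energy relation $|R|^2+|T|^2=1$ gives $R=0$, so $\langle f,w^\pm\rangle=0$ by (4). By (3), the function $v=\mathcal Gf=w^+-u$ lies in $\mathrm H^1_0(\Omega^0)$, and $v_\parallel=0$ for $|z|\ge L$.

The source $f$ vanishes on $\mathrm H^1_0(\Omega)$, and $u,\overline u$ belong to this space after a smooth truncation in $z$. Hence $\langle f,u\rangle=\langle f,\overline u\rangle=0$, and
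$$
a(v,v)=\langle f,w^+-u\rangle=0,\qquad a(v,\overline v)=\langle f,w^--\overline u\rangle=0.
$$
Choose $\alpha\in\mathbb C$ with $|\alpha|=1$ and $\operatorname{Re}(\alpha v_\parallel(0))=0$, and set $\psi=\operatorname{Re}(\alpha v)$. The two identities give $a(\psi,\psi)=0$. Moreover $\psi_\parallel$ vanishes at $0$ and outside $(-L,L)$. From (2) and the Poincaré inequality on $(-L,0)$ and $(0,L)$, we get
$$
0\ \ge\ \Big(\frac{\pi^2}{L^2}-\beta^2\Big)\|\psi_\parallel\|^2_{\mathrm L^2}+\Big(1-\frac{k^2}{\lambda_2}\Big)\|\nabla\psi_\perp\|^2_{\mathrm L^2}.
$$
So $\psi=0$. But in $D$ we have $\psi=\operatorname{Re}(\alpha w^+)$, which does not vanish identically on any non-empty open set. ∎

**Remark 6.1.** The identity $a(v,\overline v)=0$ is the one found in [6]. The gain comes from using $a(v,v)=0$ as well. Whether the constant of [6] is optimal was left open there. We see that it is not, as soon as it is smaller than $\lambda_2$.

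## 7. Choice of the size of the flies

Assume now that $\lambda_J<k^2<\lambda_{J+1}$ for some $J\ge1$. For $j\le J$, set $\beta_j=\sqrt{k^2-\lambda_j}$ and $w_j^\pm=(2\beta_j)^{-1/2}e^{\pm i\beta_jz}\varphi_j$. Outgoing functions now carry $J$ amplitudes at each end. Let $R_{jj'}$ be the amplitude of $w_{j'}^-$ produced by the incident wave $w_j^+$. By reciprocity this matrix is symmetric, so there are $P=J(J+1)/2$ coefficients to cancel. The following statement is the result of [6, §7].

**Proposition 7.1.** *Assume that the $P$ numbers $\beta_j+\beta_{j'}$, $j\le j'$, are distinct, and let $N=2^{P+1}P$. There are points $M_1,\dots,M_N$ and, for small $\varepsilon$, factors $r_n=1+O(\varepsilon)$, equal to one for $n>2P$, such that the flies $M_n+\varepsilon r_n\mathcal O$ give $R_{jj'}=0$ for all $j,j'$.*

*Proof.* ⋆ In Lemma 3.1, split off $\varphi_1,\dots,\varphi_J$ instead of $\varphi_1$. The amplitudes become $i\langle f,w_j^\mp\rangle$, and Lemmas 3.2 and 3.3 are unchanged. In (9) and (10), replace $w^+$ by $w_j^+$, and $\varepsilon$ by $\varepsilon r_n$ wherever it refers to the $n$-th fly. At $\varepsilon=0$ the operator is still $\operatorname{diag}(S_0,\dots,S_0)$. The proof of Proposition 4.1 then gives $R_{jj'}=-ic\,\varepsilon F_{jj'}(\varepsilon,r)$, with $F_{jj'}$ smooth and
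$$
F_{jj'}(0,r)=\sum_nr_n\,w_j^+(M_n)\,w_{j'}^+(M_n).
$$

⋆ We place the flies as in [6]. The $\varphi_j$ are analytic, so there is $y\in\omega$ where none of $\varphi_1,\dots,\varphi_J$ vanishes. For $M_n=(y,z_n)$, the quantity $F_{jj'}(0,r)$ is a non-zero multiple of $\sum_nr_ne^{i\gamma z_n}$, where $\gamma=\beta_j+\beta_{j'}$.

The $2P$ functions $\cos\gamma z$, $\sin\gamma z$ are linearly independent. So we can choose $z_1,\dots,z_{2P}$ such that the vectors $(e^{i\gamma z_n})_\gamma$ form a real basis of $\mathbb C^P$. Then, for each $\gamma$ in turn, double the family by adding its translate by a large odd multiple of $\pi/\gamma$. This cancels $\sum_ne^{i\gamma z_n}$ and preserves the earlier cancellations.

After $P$ steps, $(F_{jj'})_{j\le j'}$ vanishes at $\varepsilon=0$, $r=(1,\dots,1)$, and its differential in $(r_1,\dots,r_{2P})$ is invertible there. The implicit function theorem gives the result. ∎

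## 8. Conclusion

The non-reflecting configurations of [6] rest on one fact: $R/\varepsilon$ is a smooth function of the size and of the positions of the flies, up to $\varepsilon=0$. Every non-degenerate zero of the leading term therefore persists for small flies. The argument is three-dimensional, since in the plane the rescaled fundamental solution contains $\log\varepsilon$. We have not determined whether the constant of Proposition 6.1 is sharp.
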